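\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\KK{\Bbbk}

\title{Local nilpotence and isomorphisms of\\ non noetherian down-up algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification of the down-up algebras
$A(\alpha,0,\gamma)$ obtained by Chouhy and Solotar. The generator $d$ acts locally
nilpotently on the ideal generated by $du-\alpha ud-\gamma$, and for $\alpha\neq0$ this
forces every isomorphism to be diagonal modulo that ideal. The argument works over any
field and does not need the classification of quantum planes or quantum Weyl algebras.
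In the second part we show, without homological algebra, that $A(0,0,0)$ is the only
monomial down-up algebra.
\end{abstract}

\section{Introduction}

Throughout, $\KK$ is an arbitrary field, and algebras and their maps are unital and
$\KK$-linear. For $\alpha,\beta,\gamma\in\KK$, the \textit{down-up algebra}
$A(\alpha,\beta,\gamma)$ of G.~Benkart and T.~Roby \cite{BR98} has generators $d,u$ and
relations
\begin{align*}
 d^2u &= \alpha dud + \beta ud^2 + \gamma d,\\
 du^2 &= \alpha udu + \beta u^2d + \gamma u.
\end{align*}
By a theorem of E.~Kirkman, I.~Musson and D.~Passman \cite{KMP99}, the non noetherian
members of this family are those with $\beta=0$.

Benkart and Roby asked which down-up algebras are isomorphic, and separated them into
four types by means of their one dimensional modules. P.~Carvalho and I.~Musson
\cite{CM00} answered the question for $\beta\neq0$ over algebraically closed fields of
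characteristic $0$. Over the same fields, S.~Chouhy and A.~Solotar settled the case
$\beta=0$ in \cite[Theorem 1.1]{CS16}. We give a simpler proof of their result, with no
hypothesis on $\KK$.

\begin{theorem}
\label{thm:iso}
For $\alpha,\alpha',\gamma,\gamma'\in\KK$, there is an isomorphism
$A(\alpha,0,\gamma)\cong A(\alpha',0,\gamma')$ exactly when
\begin{enumerate}
 \item $\gamma\in\KK^\times\gamma'$, and
 \item $\alpha=\alpha'$.
\end{enumerate}
\end{theorem}

The proof in \cite{CS16} passes to the quotient by the ideal $I$ generated by
$du-\alpha ud-\gamma$, which for $\alpha\neq0$ is a quantum plane or a quantum Weyl
algebra. The four types of \cite{BR98} and the description of the isomorphisms between
these quotients \cite{RS06,SV15} then leave the possibility $\alpha'=\alpha^{-1}$. This
is excluded by two computations in bases of the down-up algebra: one in degree $3$ for
$\gamma=0$, and a recurrence among coefficients in $I/I^2$ for $\gamma\neq0$.

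We keep the passage to the quotient and replace the subsequent steps by one observation:
$d$ acts locally nilpotently on $I$, and if $\alpha\neq0$, every element that does so is
a left multiple of $d$ modulo $I$. This determines the class of $d$ up to a scalar, for
all $\gamma$ and all $\alpha\neq0$ at once. We use no classification theorem and no basis
of the down-up algebra, only the standard basis of a skew polynomial ring.

The first half of the observation is a case of \cite[\S3.1]{CM00}, which we reprove. For
the second half we compare degrees in a Verma module \cite[Proposition 2.2]{BR98} with
transcendental highest weight, on which $I$ acts by operators of finite rank. Working
modulo finite rank operators has a precedent in V.~Bavula's use of the index to find the
automorphisms of $\KK\langle x,y\rangle/(yx-1)$ \cite{Ba09}.

In Section \ref{sec:monomial} we also recover \cite[Theorem 1.2]{CS16}.

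\begin{theorem}
\label{thm:mono}
The only triple for which $A(\alpha,\beta,\gamma)$ is monomial is $(0,0,0)$.
\end{theorem}

The original proof restricts the quiver using global dimension, $\operatorname{Tor}$
groups and abelianization. In one case it concludes by mapping the paths of a quiver with
two loops to a domain. We show that this last idea, together with a count of words,
handles all quivers and all parameters.

\section{Isomorphisms in the non noetherian case}

In this section we prove Theorem \ref{thm:iso}. Put
\[
 A=A(\alpha,0,\gamma),\qquad \omega=du-\alpha ud-\gamma,\qquad
 I=\langle\omega\rangle,\qquad B=A/I,
\]
and use primes for the corresponding objects attached to $A'=A(\alpha',0,\gamma')$. The
relations of $A$ read
\[
 d\omega=0=\omega u,
\]
so $B$ is presented by the single relation $du=\alpha ud+\gamma$. We keep the letters
$d,u$ for the generators of $B$. The theorem will follow from two propositions.

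\begin{proposition}
\label{prop:zero}
If $\alpha=0$ and $A\cong A'$, then $\alpha'=0$, and $\gamma=0$ if and only if
$\gamma'=0$.
\end{proposition}

\begin{proposition}
\label{prop:diagonal}
If $\alpha,\alpha'\neq0$, then every isomorphism $\varphi:A\to A'$ induces an isomorphism
$\overline\varphi:B\to B'$, and $\overline\varphi(d)=\lambda d'$,
$\overline\varphi(u)=\mu u'$ for some $\lambda,\mu\in\KK^\times$.
\end{proposition}

Call an algebra \textit{large} if it is a domain, not necessarily commutative, that
cannot be generated by one element. For example, $\KK[x^{\pm1}]$ is large: an infinite
dimensional algebra with one generator is a polynomial ring, so its units are scalars.

For $\alpha\neq0$ the algebra $B$ is a skew polynomial ring in $d$ over $\KK[u]$, with
basis $\{u^id^j:i,j\geq0\}$. Since $u^id^j\cdot u^kd^l=\alpha^{jk}u^{i+k}d^{j+l}$ up to
terms of lower total degree, the total degree is additive on products. Hence $B$ is a
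domain, and for $p,q\in B$,
\begin{equation}
\label{eq:units}
 pq\in\KK^\times\ \Longrightarrow\ p,q\in\KK^\times.
\end{equation}
Moreover $B$ is large, because it is either non commutative or a polynomial ring in two
variables.

The next lemma, and its use to exclude $\alpha'\neq0$ in Proposition \ref{prop:zero},
follow \cite{CS16}.

\begin{lemma}
\label{lem:descent}
If $\pi:A\to C$ is a surjection onto a large algebra, then $\pi(d),\pi(u)\notin\KK$ and
$\pi(I)=0$.
\end{lemma}

\begin{proof}
If one of $\pi(d),\pi(u)$ were a scalar, the other would generate $C$. In particular
$\pi(d)\neq0$, so $\pi(d)\pi(\omega)=0$ gives $\pi(\omega)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
By Lemma \ref{lem:descent}, in any large quotient of $A$ the images of $d$ and $u$ are
non scalar elements with product $\gamma$. Such a quotient can therefore exist only if
$\gamma\neq0$, and it cannot satisfy \eqref{eq:units}. If $\alpha'$ were non zero, $B'$
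would be a large quotient of $A$ satisfying \eqref{eq:units}; thus $\alpha'=0$. When
$\gamma\neq0$, the assignment $d\mapsto\gamma x^{-1}$, $u\mapsto x$ maps $A$ onto
$\KK[x^{\pm1}]$. So $\gamma\neq0$ if and only if $A$ has a large quotient, and the same
holds for $\gamma'$ and $A'$.
\end{proof}

We say that $a\in A$ is \textit{locally nilpotent on $I$} if for each $b\in I$ there is
an $n$ with $a^nb=0$.

\begin{lemma}
\label{lem:key}
Let $\alpha\neq0$.
\begin{enumerate}
 \item[(i)] The element $d$ is locally nilpotent on $I$.
 \item[(ii)] If $a\in A$ is locally nilpotent on $I$, then its class in $B$ lies in $Bd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $n\geq1$, the equality $d^n\omega=0$ says that
$d^{n+1}u=\alpha(d^nu)d+\gamma d^n$. By induction, $d^{n+1}u\in Ad^n$ for all $n\geq0$.
The right ideal $\{b\in A: d^nb=0\text{ for some }n\}$ is thus stable under left
multiplication by $u$, as well as by $d$. It contains $\omega$, so it contains $I$.

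(ii) Let $F=\KK(t)$ be the field of rational functions, and define $t_1=t$ and
$t_{n+1}=\alpha t_n+\gamma$. As $\alpha\neq0$, each $t_n$ is a polynomial of degree $1$
in $t$. Let $d$ and $u$ act $F$-linearly on $V=F[x]$ by
\[
 u\cdot f=xf,\qquad d\cdot1=0,\qquad d\cdot x^n=t_nx^{n-1}\quad(n\geq1).
\]
Then $\omega\cdot1=t-\gamma$ and $\omega\cdot x^n=0$ for $n\geq1$. So $d\omega$ and
$\omega u$ act as zero, and $V$ is an $A$-module. Since $\omega$ has rank one over $F$,
every element of $I$ has finite rank.

Suppose that the class of $a$ is not in $Bd$, and write
\[
 a=z+\sum_{i,j}c_{i,j}u^id^j,\qquad z\in I,\quad c_{i,j}\in\KK.
\]
Some $c_{i,0}$ is non zero, so $m=\max\{i-j:c_{i,j}\neq0\}$ is at least $0$. Choose $N$
larger than every $j$ occurring in the sum and than the degree in $x$ of every element of
the finite dimensional space $z\cdot V$. If $f\in V$ is monic of degree $n\geq N$, then
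$a\cdot f$ has degree at most $n+m$, and its coefficient of $x^{n+m}$ is
\[
 \sum_{j}c_{j+m,j}\,t_nt_{n-1}\cdots t_{n-j+1},
\]
where the product is $1$ for $j=0$. The $j$-th product has degree $j$ in $t$, and some
$c_{j+m,j}$ is non zero, so this coefficient does not vanish. Therefore $a$ sends
polynomials of degree at least $N$ to polynomials of degree at least $N$, and
\[
 (a^ru^N\omega)\cdot1=(t-\gamma)\,a^r\cdot x^N\neq0\qquad\text{for all }r\geq0.
\]
Hence no power of $a$ annihilates $u^N\omega\in I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diagonal}]
Lemma \ref{lem:descent}, applied to the composite $A\to A'\to B'$, gives
$\varphi(I)\subseteq I'$. By symmetry $\varphi(I)=I'$, so $\varphi$ induces an
isomorphism $\overline\varphi:B\to B'$.

By Lemma \ref{lem:key}(i), $\varphi(d)$ is locally nilpotent on $I'$ and
$\varphi^{-1}(d')$ is locally nilpotent on $I$. By Lemma \ref{lem:key}(ii), there are
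$p,q\in B'$ with
\[
 \overline\varphi(d)=pd',\qquad d'=q\,\overline\varphi(d).
\]
As $B'$ is a domain, $qp=1$, and \eqref{eq:units} shows that $p=\lambda\in\KK^\times$.

Reversing words and exchanging $d$ with $u$ fixes $\omega$ and swaps the two relations.
This defines involutive antiautomorphisms $\tau$ of $A$ and $\tau'$ of $A'$, as in
\cite[\S2]{BR98}, which preserve $I$ and $I'$. The preceding paragraph, applied to the
isomorphism $\tau'\varphi\tau$, gives $\tau'(\varphi(u))\in\mu d'+I'$ with
$\mu\in\KK^\times$. That is, $\overline\varphi(u)=\mu u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
If $\alpha=\alpha'$ and $\gamma=\lambda\gamma'$ with $\lambda\in\KK^\times$, then the
substitution $d\mapsto\lambda d'$, $u\mapsto u'$ takes $\omega$ to $\lambda\omega'$ and
defines an isomorphism $A\to A'$.

Conversely, let $A\cong A'$. If $\alpha$ or $\alpha'$ is zero, Proposition
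\ref{prop:zero} gives both conditions. Otherwise, apply the map $\overline\varphi$ of
Proposition \ref{prop:diagonal} to the relation of $B$:
\[
 0=\lambda\mu(d'u'-\alpha u'd')-\gamma
  =\lambda\mu(\alpha'-\alpha)\,u'd'+(\lambda\mu\gamma'-\gamma).
\]
Since $u'd'$ and $1$ are linearly independent in $B'$, we get $\alpha=\alpha'$ and
$\gamma=\lambda\mu\gamma'$.
\end{proof}

\section{Down-up algebras that are monomial}
\label{sec:monomial}

As in \cite{CS16}, \textit{monomial} means isomorphic to some $\KK Q/J$, where the quiver
$Q$ has finitely many vertices and the ideal $J$ is generated by paths of length at least
$2$. Two lemmas on large quotients lead to Theorem \ref{thm:mono}.

\begin{lemma}
\label{lem:large}
If $(\alpha,\beta,\gamma)\neq(0,0,0)$, then $A(\alpha,\beta,\gamma)$ has a large quotient.
\end{lemma}

\begin{proof}
For $\beta=0$ we have already found one, namely $B$ if $\alpha\neq0$ and $\KK[x^{\pm1}]$
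if $\alpha=0$. For $\beta\neq0$ we use the construction of \cite[\S2.2]{KMP99}. Let
$\sigma$ be the automorphism of $\KK[x,y]$ with $\sigma(x)=y$ and
$\sigma(y)=\alpha y+\beta x+\gamma$. The skew Laurent ring $S=\KK[x,y][z^{\pm1};\sigma]$,
in which $zf=\sigma(f)z$, is a domain. Under $d\mapsto z$, $u\mapsto xz^{-1}$ we have
$ud\mapsto x$ and $du\mapsto y$, and the down-up relations become the identities
$zy=\sigma(y)z$ and $yxz^{-1}=xz^{-1}\sigma(y)$. The image of the resulting map
$A(\alpha,\beta,\gamma)\to S$ is a non commutative domain, hence large.
\end{proof}

\begin{lemma}
\label{lem:free}
A monomial algebra with a large quotient maps onto the free algebra on two generators.
\end{lemma}

\begin{proof}
Let $\pi:\KK Q\to C$ be a surjection onto a large algebra with $\pi(J)=0$. The vertices
are orthogonal idempotents with sum $1$ and $C$ is a domain, so one vertex $e$ is sent to
$1$ and the others to $0$. Thus $C$ is generated by the images of the loops at $e$, and
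at least two of these loops, say $a$ and $b$, have non zero image. No word in $a,b$ lies
in $J$, since its image in $C$ is non zero. The surjection $\KK Q\to\KK\langle a,b\rangle$
that sends $e$ to $1$, fixes $a$ and $b$, and kills the other vertices and arrows
therefore kills every path in $J$. So it factors through $\KK Q/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
The relations $d^2u=0=du^2$ of $A(0,0,0)$ are monomial. If $A(\alpha,\beta,\gamma)$ were
monomial for another triple, it would map onto $\KK\langle a,b\rangle$ by Lemmas
\ref{lem:large} and \ref{lem:free}.

Order the words in $d,u$ by length, and then lexicographically with $d>u$. The relations
rewrite $d^2u$ and $du^2$ as combinations of smaller words, and the words containing
neither of them are the $u^i(du)^jd^l$. So the words of length at most $n$ span a subspace
of $A(\alpha,\beta,\gamma)$ of dimension at most $(n+1)^3$. Choose preimages of $a$ and
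$b$, and let $r$ bound the lengths of the words occurring in them. Their $2^n$ products
with $n$ factors are linearly independent, whence $2^n\leq(rn+1)^3$. This fails for $n$
sufficiently big.
\end{proof}

\end{document}
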